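\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\bsquare}{\overline{\square}}
\newcommand{\scal}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

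\title{Space-time homogenisation of the $\phi^4_2$ equation\\ by weak compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hairer and Singh on the joint limit of
homogenisation and renormalisation for the $\phi^4_2$ equation with space-time periodic,
H\"older continuous coefficients. The remainder equation is solved globally in the energy
space, where its solution is continuous under \emph{weak} convergence of the Wick powers.
This convergence follows from the dominated convergence theorem. We use no two-scale
expansion of the heat kernel, no regularity structure and no convergence rate for the
stochastic terms. The divergent counterterms are given in closed form. We also show that
one side condition in the original statement has to be relaxed at the single point
$\eps=\delta=0$.
\end{abstract}

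\tableofcontents

\section{Introduction}

Let $\xi$ be space-time white noise on $\T^2\times\R$, let $A$ be a periodic, uniformly
elliptic matrix field, and consider the formal equation
\begin{equation}\label{eq:formal}
\partial_t u-\nabla\cdot A(x/\eps,t/\eps^2)\nabla u=-u^3+\xi\;,\qquad \eps^{-1}\in\mathbb N\;.
\end{equation}
For constant $A$, Da Prato and Debussche \cite{DD03} solved it after adding a divergent
multiple of $u$ to the right-hand side. For variable $A$ and fixed $\eps$, Singh
\cite{Sin23} showed that this multiple can be taken proportional to $D(x/\eps,t/\eps^2)$,
where $D=\det(A^s)^{-1/2}$ and $A^s$ is the symmetric part of $A$. Hairer and Singh
\cite[Thm~1.10]{HS23} regularised the noise at scale $\delta$ and proved that, with an
additional constant counterterm, the solutions converge to the homogenised $\phi^4_2$ model
however $(\eps,\delta)$ approaches the origin. Independently, Chen and Xu \cite{CX23}
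treated $P(\phi)_2$ with symmetric, time-independent coefficients and $\delta=0$. A general
framework for more singular equations is developed in \cite{HS25}.

These works rest on a fixed point problem and on the convergence of its ingredients in
strong norms. In \cite{HS23} this takes H\"older estimates, in both variables, for a heat
kernel corrected on both sides, a fixed point theorem from the theory of regularity
structures, a separate a priori bound, and stochastic estimates with rates in $\eps$ and
$\delta$. In this article we prove the theorem without any of these. We use three
observations.
\begin{enumerate}
\item The remainder equation is globally well posed in $L^2_tH^1_x\cap L^4_{t,x}$. Its
solution converges as soon as the Wick powers are bounded and converge as space-time
distributions, even if $\eps\to0$ at the same time.
\item The kernels of the linear solutions have a single majorant for all $(\eps,\delta)$.
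The required convergence is therefore an instance of dominated convergence.
\item The initial condition and the gap between variance and counterterm enter only as
deterministic weights in front of Wick powers. Such weights need no regularity, and they
may oscillate.
\end{enumerate}
The only input from homogenisation theory is the pointwise heat kernel estimate
\eqref{eq:GS} of Geng and Shen \cite{GS20}, which is also an input of \cite{HS23}. The
method gives no rate of convergence, and we do not discuss the other regularisations of the
noise considered in \cite{HS23}.

Several ingredients are borrowed. The splitting of the solution is that of \cite{DD03}.
The shape of the counterterm comes from \cite{HS23}, as does the idea of comparing the
heat kernel with a frozen one below scale $\eps$ and with the homogenised one above it.
Energy estimates for the remainder based on the duality inequality \eqref{eq:dual} go back
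to Mourrat and Weber \cite{MW17}; see \cite{SSZZ22} for their use on differences, and
\cite{RYZ21,CH26} for the Cahn--Hilliard equation. The free evolution of the initial
condition is absorbed into the Wick powers in \cite{MW17,CX23}. Section~\ref{sec:rem}
follows the classical compactness method \cite{Lio69}, with test functions in the spirit
of Murat and Tartar \cite{MT97}.

\paragraph{Outline of the article}
The rest of this section fixes notation, lists the facts about heat kernels that we quote,
and states the result. Section~\ref{sec:kernels} draws three consequences from these facts.
Section~\ref{sec:rem} treats the remainder equation and Section~\ref{sec:stoch} the
counterterms and Wick powers. They are combined in Section~\ref{sec:proof}.
Appendix~\ref{app}, which is not needed for the proof, justifies the correction described
in Remark~\ref{rem:compare}.

\subsection{Function spaces}

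We fix $T\ge1$ and write $\T^2=\R^2/\Z^2$, $\Lambda=\T^2\times(0,T)$ and $z=(x,t)$. For a
space $E$ of distributions on $\T^2$ we set $L^p_TE=L^p(0,T;E)$ and $C_TE=C([0,T],E)$.
The norm of $L^p(\T^2)$ is $\|\cdot\|_p$. We denote by $L^\infty_a$ the space of functions
$f$ with $t^af\in L^\infty(\Lambda)$, and write $f_n\rightharpoonup f$ in $L^\infty_a$ if
$t^af_n\to t^af$ weakly-$*$. Constants implicit in $\lesssim$ may depend on $A$, $T$, the
mollifier and the initial condition, but never on $\eps$ or $\delta$.

Let $(\Delta_i)_{i\ge0}$ be the Littlewood--Paley blocks on $\T^2$, and let
$\cB=B^{-1/10}_{\infty,\infty}$, with norm $\|U\|_\cB=\sup_i2^{-i/10}\|\Delta_iU\|_\infty$.
It contains $C^\gamma(\T^2)$ for $\gamma>-1/10$. Summing the bound
$\|\Delta_if\|_1\lesssim\|f\|_1\wedge2^{-i}\|f\|_{W^{1,1}}$ over $i$ gives
\begin{equation}\label{eq:dual}
|\scal{U,f}|\lesssim\|U\|_\cB\,\|f\|_1^{9/10}\,\|f\|_{W^{1,1}}^{1/10}\;.
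\end{equation}

\subsection{Heat kernels and periodic homogenisation}

\begin{assumption}\label{ass}
The field $A:\R^2\times\R\to\R^{2\times2}$ is $\Z^3$-periodic, uniformly elliptic, and
$\theta$-H\"older continuous for the parabolic distance, for some $\theta\in(0,1)$.
It need not be symmetric.
\end{assumption}

The parameter $\eps$ ranges over $\cE=\{0\}\cup\{1/n:n\ge1\}$. For $\eps>0$ let
$A_\eps(x,t)=A(x/\eps,t/\eps^2)$, and let $A_0=\bar A$ be the homogenised matrix. We replace
$\bar A$ by its symmetric part, which does not change the homogenised operator. We set
\[
\cL_\eps=\nabla\cdot A_\eps\nabla\;,\qquad D_\eps=\det(A_\eps^s)^{-1/2}\;.
\]
Let $\Gamma_\eps(x,t;y,s)$, $s<t$, be the fundamental solution of $\partial_t-\cL_\eps$ on
$\R^2$. It is nonnegative and locally H\"older continuous, has mass one in $x$ and in $y$,
satisfies the Chapman--Kolmogorov identity, and solves the adjoint equation in $(y,s)$
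\cite{Aro68}. Write $g_r(x)=r^{-1}e^{-\mu|x|^2/r}$, where $\mu>0$ may decrease from line to
line. For $\eps>0$ and $\ell=\eps\wedge\sqrt{t-s}$ one has
\begin{align}
\Gamma_\eps(x,t;y,s)&\lesssim g_{t-s}(x-y)\;,\label{eq:Aronson}\\
|\nabla_y\Gamma_\eps(x,t;y,s)|&\lesssim\ell^{-1}g_{t-s}(x-y)\;,\label{eq:Schauder}\\
|(\Gamma_\eps-\Gamma_0)(x,t;y,s)|&\lesssim\ell\,(t-s)^{-1/2}g_{t-s}(x-y)\;.\label{eq:GS}
\end{align}
The first bound is Aronson's \cite{Aro68}, and it also holds for $\eps=0$. The second
follows from it by the interior Schauder estimate \cite[Ch.~IV]{Lie96}, applied to the
adjoint equation on a cylinder of radius $\ell/2$; a stronger bound is
\cite[Thm~2.7]{GS20}. The third is \cite[Thm~1.1]{GS20} if $t-s\ge\eps^2$, and follows from
the first otherwise.

We write $p_\eps(z;y,s)=\sum_{m\in\Z^2}\Gamma_\eps(z;y+m,s)$ for the heat kernel on $\T^2$
and $P_\eps(t,s)$ for the corresponding evolution operator.

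\subsection{Main result}

Fix an even $\phi\in C_c^\infty((-1,1))$ with integral one. Let $\psi=\phi*\phi$ and
$\phi^\delta=\delta^{-2}\phi(\cdot/\delta^2)$, and define $\psi^\delta$ in the same way. For
$\delta\in(0,1]$ the regularised noise is
\[
\xi_{\eps,\delta}(x,t)=\int_{\T^2\times\R}\phi^\delta(t-s)\,p_\eps(x,t;y,t-\delta^2)\,\xi(dy,ds)\;,
\]
which has a continuous version by Kolmogorov's criterion. Given a bounded continuous
function $\sC$ and $u_0\in\cB$, we consider
\begin{equation}\label{eq:main}
\partial_tu-\cL_\eps u=-u^3+3\,\sC\,u+\xi_{\eps,\delta}\;,\qquad u(0)=u_0\;.
\end{equation}
By a solution we mean, as usual, a mild solution in $L^\infty_{1/20}$.

We recall the meaning of the solutions of \cite{Sin23}. Fix a cutoff
$\kappa:(0,\infty)\to[0,1]$ which is smooth, equals one on $(0,1]$ and vanishes on
$[2,\infty)$. Set
\begin{equation}\label{eq:adelta}
a_\delta=\frac1{4\pi}\int_0^\infty\!\!\int_0^\infty
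\frac{\psi^\delta(r-r')\kappa(r)\kappa(r')}{r+r'+2\delta^2}\,dr\,dr'\;,
\end{equation}
so that $a_\delta D_\eps$ is the variance of the linear solution computed with frozen
coefficients and cutoff $\kappa$. For fixed $\eps>0$, the \emph{canonical solution} of
$\partial_tu-\cL_\eps u=-u^3+\infty\cdot D_\eps u+3mu+\xi$ is the limit in probability, as
$\delta\to0$, of the solutions of \eqref{eq:main} with $\sC=a_\delta D_\eps+m$. Finally, let
\[
b_\phi=-\frac1{4\pi}\int_0^2\psi(\rho)\log(1+\rho/2)\,d\rho\;,\qquad
b_\kappa=\frac1{8\pi}\int_1^2\kappa(r)^2\,\frac{dr}r\;,
\]
and let $\square=(\cE\setminus\{0\})\times(0,1]$, with closure $\bsquare=\cE\times[0,1]$.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold and let $u_0\in C^\gamma(\T^2)$ with $\gamma>-1/10$. Fix
$b\in\R$ and set
\begin{equation}\label{eq:alphas}
\alpha_{\eps,\delta}=\frac{\log^+(\eps/\delta)}{4\pi}+b\,(1-\delta/\eps)^+\;,\qquad
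\bar\alpha_{\eps,\delta}=\frac{|\log\eps|\wedge|\log\delta|}{4\pi}+b_\phi\;.
\end{equation}
There is a bounded family of constants $c_{\eps,\delta}$ with the following property. For
$(\eps,\delta)\in\square$, equation \eqref{eq:main} with
\begin{equation}\label{eq:counterterm}
\sC=\sC_{\eps,\delta}:=\alpha_{\eps,\delta}D_\eps+\bar\alpha_{\eps,\delta}D_0+c_{\eps,\delta}
\end{equation}
has a unique global solution $u_{\eps,\delta}$, and for every $T$ the map
\[
\square\to L^0\big[C([0,T],\cD'(\T^2))\big]\;,\qquad(\eps,\delta)\mapsto u_{\eps,\delta}
\]
has a unique extension to $\bsquare$ which is continuous for convergence in probability.
Furthermore:
\begin{enumerate}
\item\label{it:1} For $\delta>0$, as $\eps\to0$, one has $\alpha_{\eps,\delta}\to0$,
$c_{\eps,\delta}\to0$ and
$\bar\alpha_{\eps,\delta}\to\bar\alpha_{0,\delta}=\frac1{4\pi}|\log\delta|+b_\phi$. The
process $u_{0,\delta}$ is the classical solution of
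\[
\partial_tu-\nabla\cdot\bar A\nabla u=-u^3+3\bar\alpha_{0,\delta}\det(\bar A)^{-1/2}u+\xi_{0,\delta}\;.
\]
\item\label{it:2} For $\eps>0$, the limits $\bar\alpha_{\eps,0}$ and $c_{\eps,0}$ as
$\delta\to0$ exist. With $\hat\alpha_\eps=\frac1{4\pi}|\log\eps|+b_\phi+b_\kappa-b$, the
process $u_{\eps,0}$ is the canonical solution of
\[
\partial_tu-\cL_\eps u=-u^3+\infty\cdot D_\eps u
+3\big(\bar\alpha_{\eps,0}\det(\bar A)^{-1/2}+c_{\eps,0}-\hat\alpha_\eps D_\eps\big)u+\xi\;.
\]
\item\label{it:3} The process $u_{\eps,0}$ depends on $(\phi,b)$ only through $b-b_\phi$,
and not at all if $\eps=0$ or if $D$ is constant. In particular, for the choice $b=b_\phi$,
no $u_{\eps,0}$ depends on $\phi$.
\end{enumerate}
\end{theorem}

By Item~\ref{it:1} and continuity, $u_{0,0}$ is the dynamical $\phi^4_2$ model of
\cite{DD03} for the homogenised operator.

\begin{remark}\label{rem:compare}
The statement of \cite[Thm~1.10]{HS23} asks that $\alpha_{\eps,\delta}$,
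$\bar\alpha_{\eps,\delta}$ and $\hat\alpha_\eps$ differ from their logarithmic terms by
functions that extend continuously to $[0,1]^2$. For our $\bar\alpha$ and $\hat\alpha$ the
differences are constant. For $\alpha$ there are two natural choices.
\begin{itemize}
\item With $b=b_\phi$ we obtain every assertion of that theorem, except that the bounded
difference $b(1-\delta/\eps)^+$ extends continuously only to $[0,1]^2\setminus\{(0,0)\}$.
The constants constructed in \cite{HS23} have the same feature, since for small $\eps$
their $\alpha_{\eps,\delta}$ is a function of $\delta/\eps$.
\item With $b=0$ we obtain every assertion, except that $u_{\eps,0}$ may depend on $\phi$
when $\eps>0$ and $D$ is not constant.
\end{itemize}
For constant $D$ the second choice thus gives the original statement verbatim. For
non-constant $D$, Proposition~\ref{prop:sharp} shows that no choice of constants avoids
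both exceptions.
\end{remark}

\section{Estimates for kernels}\label{sec:kernels}

We first freeze the coefficients. Let $N^z_r$ be the centred Gaussian density on $\R^2$
with covariance $2rA^s_\eps(z)$.

\begin{lemma}\label{lem:frozen}
For $\eps>0$ one has
$|\Gamma_\eps(z;y,s)-N^z_{t-s}(x-y)|\lesssim\eps^{-\theta}(t-s)^{\theta/2}g_{t-s}(x-y)$.
\end{lemma}

\begin{proof}
By \eqref{eq:Aronson} we may assume that $t-s\le\eps^2$. The function
$J(\tau)=\int\Gamma_\eps(z;y',\tau)N^z_{\tau-s}(y'-y)\,dy'$ tends to $\Gamma_\eps(z;y,s)$ as
$\tau\downarrow s$ and to $N^z_{t-s}(x-y)$ as $\tau\uparrow t$. By the adjoint equation,
\[
J'(\tau)=\int\nabla_{y'}\Gamma_\eps(z;y',\tau)\cdot\big(A_\eps(y',\tau)-A_\eps(z)\big)\nabla N^z_{\tau-s}(y'-y)\,dy'\;.
\]
The bracket is $O(\eps^{-\theta}(|x-y'|+\sqrt{t-\tau})^\theta)$, so \eqref{eq:Schauder} gives
\[
|J'(\tau)|\lesssim\eps^{-\theta}(t-\tau)^{(\theta-1)/2}(\tau-s)^{-1/2}g_{t-s}(x-y)\;.
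\]
It remains to integrate over $\tau\in(s,t)$.
\end{proof}

The variance of the linear solution will be expressed through
\[
Q_\eps(z;r,r')=\int_{\T^2}p_\eps(z;y,t-r)\,p_\eps(z;y,t-r')\,dy\;,\qquad r,r'>0\;.
\]
This function is continuous. It is $(\eps\Z)^2\times\eps^2\Z$-periodic in $z$ if $\eps>0$,
and independent of $z$ if $\eps=0$. Set $\omega_\eps(r)=\eps^{-\theta}r^{\theta/2-1}$ for
$\eps>0$ and $\omega_0=1$.

\begin{lemma}\label{lem:Q}
For $0<r/3\le r'\le r\le T+1$ and $\eps\in\cE$,
\[
Q_\eps\lesssim r^{-1}\;,\qquad
\Big|Q_\eps-\frac{D_\eps(z)}{4\pi(r+r')}\Big|\lesssim\omega_\eps(r)\;,\qquad
|Q_\eps-Q_0|\lesssim\eps\,r^{-3/2}\;.
\]
\end{lemma}

\begin{proof}
Write $Q_\eps=\sum_{m\in\Z^2}\int_{\R^2}\Gamma_\eps(z;y,t-r)\Gamma_\eps(z;y+m,t-r')\,dy$.
Since $\sum_m(g_r*g_{r'})(m)\lesssim r^{-1}$, the first and third bounds follow from
\eqref{eq:Aronson} and \eqref{eq:GS}. The terms $m\ne0$ add up to $O(1)$, and
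$1\lesssim\omega_\eps(r)$. In the term $m=0$ we replace both kernels by the frozen ones. This
is exact if $\eps=0$, and otherwise costs $O(\omega_\eps(r))$ by Lemma~\ref{lem:frozen}. The
result is $N^z_{r+r'}(0)=D_\eps(z)/(4\pi(r+r'))$.
\end{proof}

Finally, let $Y_\eps(x,t)=\scal{u_0,p_\eps(x,t;\cdot,0)}$ be the free evolution of the
initial condition, with $Y_\eps(0)=u_0$.

\begin{lemma}\label{lem:Y}
One has $|Y_\eps|\lesssim t^{-1/20}$ and $Y_\eps\in C_TH^{-4}$. As $\eps\to0$,
$Y_\eps\to Y_0$ pointwise on $\Lambda$ and in $C_TH^{-4}$.
\end{lemma}

\begin{proof}
The bound on $Y_0$ follows from \eqref{eq:dual}, and $Y_0\in C_TH^{-4}$ because
$u_0\in H^{-4}$. Let $\eps>0$ and $\ell=\eps\wedge\sqrt t$. By \eqref{eq:GS} and
\eqref{eq:Schauder}, the function $(p_\eps-p_0)(z;\cdot,0)$ has norm $O(\ell/\sqrt t)$ in
$L^1$ and $O(1/\ell)$ in $W^{1,1}$. Hence \eqref{eq:dual} gives
\[
|Y_\eps(z)-Y_0(z)|\lesssim\ell^{4/5}t^{-9/20}\le t^{-1/20}\;.
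\]
In the same way, \eqref{eq:dual} shows that $Y_\eps$ is continuous for $t>0$.

For smooth $\varphi$ let $f=(P_\eps(t,0)-P_0(t,0))^*\varphi$. Both kernels have mass one, so
\[
f(y)=\int_{\R^2}(\Gamma_\eps-\Gamma_0)(x,t;y,0)\,\big(\varphi(x)-\varphi(y)\big)\,dx\;,
\]
and $\|f\|_1\lesssim\ell\|\varphi\|_{C^1}$ by \eqref{eq:GS}. Also
$\|f\|_{W^{1,1}}\lesssim\ell^{-1}\|\varphi\|_\infty$ by \eqref{eq:Schauder}. Thus
\eqref{eq:dual} gives $\|Y_\eps(t)-Y_0(t)\|_{H^{-4}}\lesssim\ell^{4/5}$. This proves both
continuity at $t=0$ and uniform convergence.
\end{proof}

\section{The remainder equation}\label{sec:rem}

This section is deterministic. For $Z=(Z_1,Z_2,Z_3)$ in $\cZ=(L^6_T\cB)^3$ we study
\begin{equation}\label{eq:rem}
\partial_tw-\cL_\eps w=-\cN_Z(w)\;,\qquad w(0)=0\;,\qquad
\cN_Z(w)=w^3+3Z_1w^2+3Z_2w+Z_3\;,
\end{equation}
in the energy space $\cV=L^2_TH^1\cap L^4(\Lambda)$, with norm
$\|f\|_\cV=\|f\|_{L^4(\Lambda)}+\|\nabla f\|_{L^2(\Lambda)}$. Since
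$\frac16+\frac9{10}\cdot\frac34+\frac1{10}<1$, H\"older's inequality and \eqref{eq:dual} give
\begin{equation}\label{eq:dualT}
\int_0^T|\scal{U,f}|\,dt\lesssim\|U\|_{L^6_T\cB}\,\|f\|_{L^{4/3}(\Lambda)}^{9/10}\,\|f\|_{L^1_TW^{1,1}}^{1/10}\;.
\end{equation}
For $f=f_1f_2f_3$ with $f_i\in\cV$, where some factors may equal $1$, we have
\begin{equation}\label{eq:triple}
\|f\|_{L^{4/3}(\Lambda)}\le\prod_i\|f_i\|_{L^4(\Lambda)}\;,\qquad
\|f\|_{L^1_TW^{1,1}}\lesssim\sum_i\|f_i\|_\cV\prod_{l\ne i}\|f_l\|_{L^4(\Lambda)}\;.
\end{equation}
We interpret $\scal{Z_jw^{3-j},\varphi}$ as $\int_0^T\scal{Z_j,w^{3-j}\varphi}\,dt$. Then
$(Z,w)\mapsto\cN_Z(w)$ maps bounded subsets of $\cZ\times\cV$ to bounded subsets of
$\cV'=L^2_TH^{-1}+L^{4/3}(\Lambda)$, and \eqref{eq:rem} makes sense for $w\in\cV$.

We use the standard product rule: if $f,g\in\cV$ have time derivatives in $\cV'$, then
$f,g\in C_TL^2$ and $\frac d{dt}\scal{f,g}=\scal{\partial_tf,g}+\scal{\partial_tg,f}$. Indeed,
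this is clear after mollification in $x$, and the mollifications converge in $\cV$, their
time derivatives converge in $\cV'$, and hence they converge in $C_TL^2$.

\begin{prop}\label{prop:rem}
For $\eps\in\cE$ and $Z\in\cZ$, equation \eqref{eq:rem} has a unique solution
$\cW(\eps,Z)\in\cV$. It is bounded if $Z_j\in L^\infty_{j/20}$ for $j=1,2,3$. If
$\eps_n\to\eps$, and if $Z^n$ is bounded in $\cZ$ and converges to $Z$ in $\cD'(\Lambda)^3$,
then $\cW(\eps_n,Z^n)\to\cW(\eps,Z)$ in $C_TH^{-1}$.
\end{prop}

\begin{proof}
\emph{Step 1: a priori bound.}
Let $w$ be a solution and $M=1+\|w\|_{L^4(\Lambda)}+\|\nabla w\|_{L^2(\Lambda)}^{1/2}$. By
\eqref{eq:triple}, each of $w,w^2,w^3$ has norm $O(M^3)$ in $L^{4/3}(\Lambda)$ and $O(M^4)$ in
$L^1_TW^{1,1}$. Testing \eqref{eq:rem} with $w$ and using \eqref{eq:dualT}, we obtain
\[
\|w\|_{C_TL^2}^2+M^4\lesssim1+\|Z\|_\cZ\,M^{31/10}\;.
\]
So $w$ is bounded in $C_TL^2\cap\cV$ in terms of $\|Z\|_\cZ$, uniformly in $\eps$. By the
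equation, so is $\partial_tw$ in $\cV'\subset L^{4/3}_TH^{-1}$.

\smallskip
\emph{Step 2: uniqueness.}
For two solutions $w,w'$ let $v=w-w'$ and $S=w+w'$. At each time set
$E=\|v\|_{H^1}+\|Sv\|_2$ and $N=\|Z_1\|_\cB+\|Z_2\|_\cB$. Since $H^1\subset L^4$, both
$f=Sv^2$ and $f=v^2$ satisfy
\[
\|f\|_1\le E\|v\|_2\;,\qquad\|f\|_{W^{1,1}}\lesssim(1+\|\nabla S\|_2)E^2\;.
\]
We test the difference of the equations with $v$, and use $(w^3-w'^3)v\ge\frac34S^2v^2$ and
\eqref{eq:dual}. For some $\lambda>0$ this gives
\[
\tfrac d{dt}\|v\|_2^2+\lambda E^2\le C\|v\|_2^2+CN(1+\|\nabla S\|_2)^{1/10}E^{11/10}\|v\|_2^{9/10}\;.
\]
By Young's inequality,
$\frac d{dt}\|v\|_2^2\lesssim\big(1+N^{20/9}(1+\|\nabla S\|_2)^{2/9}\big)\|v\|_2^2$. The
bracket is integrable in time, since $N\in L^6$ and $\|\nabla S\|_2\in L^2$. Gronwall's
lemma yields $v=0$.

\smallskip
\emph{Step 3: passage to the limit.}
Let $(\eps_n,Z^n)\to(\eps,Z)$ as in the statement, and suppose that solutions $w_n$ exist.
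By Step~1 and the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence
which converges to some $w$ in $C_TH^{-1}$ and weakly in $\cV$. By interpolation it
converges in $L^2(\Lambda)$, and then in $L^3(\Lambda)$. We show that $w$ solves
\eqref{eq:rem}. By Step~2, the whole sequence then converges to $w$.

Fix $\varphi\in C_c^\infty(\Lambda)$. We claim that
\begin{equation}\label{eq:Nlimit}
\scal{\cN_{Z^n}(w_n),\varphi_n}\to\scal{\cN_Z(w),\varphi}
\end{equation}
whenever $\varphi_n$ is bounded in $\cV$ and converges uniformly to $\varphi$. This is clear
for the term $w_n^3$. For $j=1,2,3$, the functions $f_n=w_n^{3-j}\varphi_n$ are bounded in
$L^1_TW^{1,1}$ and converge to $f=w^{3-j}\varphi$ in $L^{3/2}(\Lambda)$. So
$\int\scal{Z^n_j,f_n-f}\,dt\to0$ by \eqref{eq:dualT}. Also $\int\scal{Z^n_j-Z_j,f}\,dt\to0$,
by \eqref{eq:dualT} and approximation of $f$ by test functions. This proves
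\eqref{eq:Nlimit}.

If $\eps>0$, then $\eps_n=\eps$ for large $n$, and we pass to the limit in the weak
formulation with $\varphi_n=\varphi$. If $\eps=0$, we set
$\chi=-(\partial_t+\cL_0)\varphi$ and
\[
\varphi_n(s)=\int_s^TP_{\eps_n}(t,s)^*\chi(t)\,dt\;,\qquad\text{so that}\qquad
-(\partial_t+\cL_{\eps_n}^*)\varphi_n=\chi\;,\quad\varphi_n(T)=0\;.
\]
Then $\|\varphi_n-\varphi\|_{L^\infty(\Lambda)}\lesssim\eps_n$ by \eqref{eq:GS}, and
$\varphi_n$ is bounded in $L^2_TH^1$ by the linear energy estimate. The product rule for
$\scal{w_n,\varphi_n}$ gives $\int_\Lambda w_n\chi=-\scal{\cN_{Z^n}(w_n),\varphi_n}$. In the
limit, $\int_\Lambda w\chi=-\scal{\cN_Z(w),\varphi}$, which is the weak form of
\eqref{eq:rem}.

\smallskip
\emph{Step 4: existence.}
Suppose first that $Z_j\in L^\infty_{j/20}$. By Young's inequality there is a constant $B$
such that $-\operatorname{sgn}(a)\,\cN_Z(a)\le Bt^{-3/20}$ for all $a\in\R$. Let
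$m(t)=B\int_0^ts^{-3/20}\,ds$, and truncate the argument of $\cN_Z$ at $\pm m(T)$. The new
nonlinearity is $O(t^{-3/20})$, with Lipschitz constant $O(t^{-1/10})$, so Picard iteration
yields a bounded mild solution $w$ on $[0,T]$. Its forcing is in $L^2(\Lambda)$, so $w$ is a
weak solution in $\cV$. Testing with $(\pm w-m)^+$ shows that $|w|\le m$, so the truncation
is inactive. For general $Z\in\cZ$, mollify $Z$ in space and time and apply Step~3.
\end{proof}

\section{Stochastic estimates}\label{sec:stoch}

From now on $\nu=(\eps,\delta)\in\bsquare$. For $z\in\Lambda$ and $(y,s)\in\T^2\times\R$ set
\begin{equation}\label{eq:h}
h^\nu_z(y,s)=\int\phi(\rho)\,\mathbf 1_{(0,t)}(s+\delta^2\rho)\,p_\eps(z;y,s+\delta^2\rho-\delta^2)\,d\rho\;.
\end{equation}
If $\delta>0$, the Chapman--Kolmogorov identity shows that the solution of the linear
equation with zero initial condition is
\[
X_\nu(z):=\int_0^t\big(P_\eps(t,r)\xi_{\eps,\delta}(r)\big)(x)\,dr=\xi(h^\nu_z)\;.
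\]
For all $\nu$ we define $X_\nu$ by
$\scal{X_\nu(t),\varphi}=\xi\big(\int\varphi(x)h^\nu_{x,t}\,dx\big)$. Let
$H_z(y,s)=(|x-y|^2+|t-s|)^{-1}$, where $|x-y|$ is the distance on the torus. The
Cauchy--Schwarz inequality in $s$ gives
\begin{equation}\label{eq:HH}
\scal{H_z,H_{z'}}_{L^2(\T^2\times\R)}\lesssim\int_{\T^2}\frac{dy}{|x-y|\,|x'-y|}\lesssim1+\big|\log|x-x'|\big|\;.
\end{equation}

\begin{lemma}\label{lem:X}
One has $|h^\nu_z|\lesssim H_z$, and $\nu\mapsto h^\nu_z(y,s)$ is continuous on $\bsquare$ if
$s\notin\{0,t\}$. Moreover, $X_\nu$ has a version with
$\sup_\nu\E\|X_\nu\|_{C^{1/4}([0,T],H^{-3})}<\infty$.
\end{lemma}

\begin{proof}
On the support of the integrand in \eqref{eq:h}, the elapsed time
$t-s-\delta^2\rho+\delta^2$ lies between $|t-s|$ and $T+1$. By \eqref{eq:Aronson} the
integrand is therefore $O(|\phi(\rho)|H_z(y,s))$. It is continuous at a given $\nu$ for
almost every $\rho$, by the continuity of $p_\eps$ and \eqref{eq:GS}. This gives the first two
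claims.

Next, $\int\varphi(x)h^\nu_{x,t}\,dx$ is the convolution in time of $\phi^\delta$ (a Dirac
mass if $\delta=0$) with
$\Phi_t(r)=\mathbf 1_{(0,t)}(r)P_\eps(t,r-\delta^2)^*\varphi$. Let $t'<t$. For $r\in(t',t)$
we have $\|\Phi_t(r)\|_\infty\le\|\varphi\|_\infty$. For $r\in(0,t')$, \eqref{eq:Aronson}
gives
\[
\|\Phi_t(r)-\Phi_{t'}(r)\|_\infty\le\|P_\eps(t,t')^*\varphi-\varphi\|_\infty\lesssim\sqrt{t-t'}\,\|\varphi\|_{C^1}\;.
\]
Hence $\E\scal{X_\nu(t)-X_\nu(t'),\varphi}^2\lesssim(t-t')\|\varphi\|_{C^1}^2$. Summing over
Fourier modes yields $\E\|X_\nu(t)-X_\nu(t')\|_{H^{-3}}^2\lesssim t-t'$. Since $X_\nu$ is
Gaussian, Kolmogorov's criterion applies.
\end{proof}

\subsection{Renormalisation}

For $\delta>0$ the variance of $X_\nu(z)$ is
$\sigma_\nu(z)=\|h^\nu_z\|_{L^2}^2=\int_0^tq_\nu(z,r)\,dr$, where
\[
q_\nu(z,r)=2\int_0^r\psi^\delta(r-r')\,Q_\eps(z;r+\delta^2,r'+\delta^2)\,dr'\;.
\]
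We compare $q_\nu$ with multiples of
\[
k_\delta(r)=\frac1{2\pi}\int_0^r\frac{\psi^\delta(r-r')}{r+r'+2\delta^2}\,dr'\;.
\]
Since $2\int_0^\infty\psi=1$, both extend continuously to $\delta=0$ for fixed $r>0$, with
$q_{\eps,0}(z,r)=Q_\eps(z;r,r)$ and $k_0(r)=1/(8\pi r)$. In these integrals
$r-r'\le2\delta^2$, so $r+\delta^2\le3(r'+\delta^2)$. Lemma~\ref{lem:Q} therefore gives, for
$r\in(0,T]$ and $\nu\in\bsquare$,
\begin{equation}\label{eq:q}
|q_\nu|\lesssim r^{-1}\;,\qquad|q_\nu-D_\eps k_\delta|\lesssim\omega_\eps(r)\;,\qquad
|q_\nu-q_{0,\delta}|\lesssim\eps\,(r+\delta^2)^{-3/2}\;.
\end{equation}
In particular $\nu\mapsto q_\nu(z,r)$ is continuous on $\bsquare$.

By scaling, $k_\delta(r)=\delta^{-2}k_1(r/\delta^2)$. The function $k_1$ is bounded, and for
$R\ge2$
\[
\int_0^Rk_1=\frac1{4\pi}\int_0^2\psi(\rho)\log\frac{2R+2-\rho}{2+\rho}\,d\rho
=\frac{\log R}{8\pi}+b_\phi+O(1/R)\;.
\]
Hence, for $\eta\ge0$ and $\delta>0$,
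\begin{equation}\label{eq:k}
\int_0^{\eta^2}k_\delta=\frac{\log^+(\eta/\delta)}{4\pi}+\beta(\eta/\delta)\;,
\end{equation}
where $\beta$ is bounded and continuous, with $\beta(\infty)=b_\phi$.

We can now define the constants $c_\nu$. For $\delta>0$, with $\alpha_{0,\delta}=0$ and
$\bar\alpha_{0,\delta}$ as in Item~\ref{it:1}, set
\[
R_\nu(z)=\int_0^1q_\nu(z,r)\,dr-\alpha_\nu D_\eps(z)-\bar\alpha_\nu D_0\;,\qquad
c_\nu=[R_\nu]-R_{0,\delta}\;.
\]
Here $R_\nu$ has the periods of $A_\eps$, its mean is denoted by $[R_\nu]$, and
$R_{0,\delta}$ is a constant. The gap between variance and counterterm is then
\begin{equation}\label{eq:F}
F_\nu:=\sigma_\nu-\sC_\nu=\int_1^tq_\nu(z,r)\,dr+R_{0,\delta}+\big(R_\nu-[R_\nu]\big)\;.
\end{equation}

\begin{lemma}\label{lem:F}
The constants $c_\nu$ are bounded. They tend to $c_{0,\delta}=0$ as $\eps\to0$ for fixed
$\delta>0$, and they converge as $\delta\to0$ for fixed $\eps$. The family $F_\nu$ extends to
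$\bsquare$ in such a way that $F_{\nu_n}\rightharpoonup F_\nu$ in $L^\infty_{1/10}$ whenever
$\nu_n\to\nu$. Finally, $F_{\eps,0}-(b_\phi-b)(D_\eps-[D_\eps])$ depends neither on $\phi$
nor on $b$.
\end{lemma}

\begin{proof}
We split the integral in $R_\nu$ at $r=\eps^2$. By \eqref{eq:q},
\[
\Big|\int_0^1q_\nu-D_\eps\int_0^{\eps^2}k_\delta-D_0\int_{\eps^2}^1k_\delta\Big|
\lesssim\int_0^{\eps^2}\omega_\eps(r)\,dr+\int_{\eps^2}^1(\eps r^{-3/2}+1)\,dr\lesssim1\;.
\]
By \eqref{eq:k}, the two integrals of $k_\delta$ equal $\alpha_\nu+O(1)$ and
$\bar\alpha_\nu+O(1)$. So $R_\nu$ and $c_\nu$ are uniformly bounded. If $\eps\le\delta$, then
$\alpha_\nu=0$ and $\bar\alpha_\nu=\bar\alpha_{0,\delta}$, so the last bound in \eqref{eq:q}
gives $|c_\nu|\lesssim\eps/\delta$.

Now fix $\eps\in\cE$ and write
\[
R_\nu=\int_0^1(q_\nu-D_\eps k_\delta)\,dr+\Big(\int_0^1k_\delta-\alpha_\nu\Big)D_\eps-\bar\alpha_\nu D_0\;.
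\]
As $\omega_\eps$ is integrable, dominated convergence and \eqref{eq:k} show that
$\delta\mapsto R_\nu(z)$ extends continuously to $[0,1]$. Its value at $\delta=0$ is
$R_{0,0}=\int_0^1(q_{0,0}-D_0k_0)\,dr$ if $\eps=0$, and otherwise
\[
R_{\eps,0}=\int_0^1(q_{\eps,0}-D_\eps k_0)\,dr+\Big(\frac{|\log\eps|}{4\pi}+b_\phi-b\Big)D_\eps-\bar\alpha_{\eps,0}D_0\;.
\]
So $c_{\eps,0}$ exists, and we define $F_{\eps,0}$ by the right-hand side of \eqref{eq:F}.
The last claim can be read off these formulae, since $q_{\eps,0}$ and $k_0$ do not involve
$\phi$.

By \eqref{eq:q} we have $|F_\nu|\lesssim1+|\log t|$, and the first two terms in \eqref{eq:F}
are pointwise continuous on $\bsquare$. Consider the third term along $\nu_n\to\nu$. If
$\eps>0$, then $\eps_n=\eps$ for large $n$ and it converges pointwise. If $\eps=0$, it is
uniformly bounded, has mean zero and has periods tending to zero. It then converges
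weakly-$*$ to zero, which is its value at $\nu$.
\end{proof}

\subsection{Renormalised products}

Let $I_j$ be the $j$-fold Wiener integral with respect to $\xi$, with $I_0$ the identity on
$\R$. We use that $\E I_j(K)^2\le j!\,\|K\|_{L^2}^2$ and that all moments are equivalent on
a fixed chaos \cite{Jan97}. For $j\in\{0,1,2,3\}$ and $f\in L^\infty_{3/20}$, define
$fX_\nu^{\diamond j}$ by
\begin{equation}\label{eq:wick}
\scal{(fX^{\diamond j}_\nu)(t),\varphi}=I_j\Big(\int_{\T^2}f(x,t)\varphi(x)\,(h^\nu_{x,t})^{\otimes j}\,dx\Big)\;.
\end{equation}
For $\delta>0$ this is the pointwise product of $f$ with $1$, $X_\nu$, $X_\nu^2-\sigma_\nu$
and $X_\nu^3-3\sigma_\nu X_\nu$ respectively.

\begin{prop}\label{prop:wick}
Formula \eqref{eq:wick} defines a random element of $L^6_T\cB$, with
\[
\E\|fX_\nu^{\diamond j}\|_{L^6_T\cB}\lesssim\|t^{3/20}f\|_{L^\infty(\Lambda)}\;.
\]
If $\nu_n\to\nu$ and $f_n\rightharpoonup f$ in $L^\infty_{3/20}$, then
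$\scal{f_nX_{\nu_n}^{\diamond j},\varphi}\to\scal{fX_\nu^{\diamond j},\varphi}$ in
$L^2(\Omega)$ for every $\varphi\in C_c^\infty(\Lambda)$.
\end{prop}

\begin{proof}
Let $|f|\le t^{-3/20}$ and $U=fX_\nu^{\diamond j}$. The kernel $K_i$ of $\Delta_i$ satisfies
$\|K_i\|_1\lesssim1$ and $\|K_i\|_\infty\lesssim4^i$. By Lemma~\ref{lem:X} and \eqref{eq:HH},
\[
\E|\Delta_iU(x,t)|^2\lesssim t^{-3/10}\iint|K_i(y)K_i(y')|\,\big(1+\big|\log|y-y'|\big|\big)^3\,dy\,dy'
\lesssim t^{-3/10}(1+i)^3\;,
\]
where we split the integral at $|y-y'|=2^{-i}$. Bernstein's inequality
$\|\Delta_iU\|_\infty\lesssim2^{i/20}\|\Delta_iU\|_{40}$ and equivalence of moments give
\[
\big(\E\|\Delta_iU(t)\|_\cB^{40}\big)^{1/40}\lesssim t^{-3/20}\,2^{-i/20}(1+i)^{3/2}\;.
\]
Since $t^{-3/20}\in L^6(0,T)$, the series $\sum_i\Delta_iU$ converges absolutely in
$L^6(\Omega\times(0,T);\cB)$. This proves the first claim.

For the second claim, which is trivial if $j=0$, we have
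$\scal{f_nX_{\nu_n}^{\diamond j},\varphi}=I_j(G_n)$ with
\[
G_n(\zeta)=\int_\Lambda f_n(z)\varphi(z)\prod_{l=1}^jh^{\nu_n}_z(\zeta_l)\,dz\;,\qquad
|G_n(\zeta)|\lesssim\bar G(\zeta):=\int_\Lambda t^{-3/20}\prod_{l=1}^jH_z(\zeta_l)\,dz\;.
\]
By \eqref{eq:HH}, $\bar G$ is square integrable. Fix $\zeta$ with $\bar G(\zeta)<\infty$ and
with no time coordinate equal to zero. By Lemma~\ref{lem:X} and dominated convergence,
$t^{-3/20}\prod_lh^{\nu_n}_z(\zeta_l)$ converges in $L^1(\Lambda)$. It is integrated against
the weakly-$*$ convergent sequence $t^{3/20}f_n\varphi$, so $G_n(\zeta)$ converges to the
kernel associated with $(\nu,f)$. By dominated convergence again, $G_n$ converges to this
kernel in $L^2$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Let $\nu\in\bsquare$ and $F\in L^\infty_{1/10}$. Writing $X=X_\nu$ and $Y=Y_\eps$, set
\begin{equation}\label{eq:Z}
\begin{aligned}
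Z_1&=X+Y\;,\\
Z_2&=X^{\diamond2}+2YX+(Y^2+F)\;,\\
Z_3&=X^{\diamond3}+3YX^{\diamond2}+3(Y^2+F)X+(Y^3+3FY)\;.
\end{aligned}
\end{equation}
All deterministic coefficients belong to $L^\infty_{3/20}$ by Lemma~\ref{lem:Y}, so
Proposition~\ref{prop:wick} defines $Z$ as a random element of $\cZ$. We put
\[
u[\nu,F]=X+Y+\cW(\eps,Z)\in C_TH^{-4}\;.
\]

Suppose that $\delta>0$ and $F=\sigma_\nu-\sC$, with $\sC$ bounded and continuous. Then
$Z_2=Z_1^2-\sC$ and $Z_3=Z_1^3-3\sC Z_1$, so that
\[
\cN_Z(w)=(Z_1+w)^3-3\sC(Z_1+w)\;.
\]
Almost surely $Z_j\in L^\infty_{j/20}$, so $\cW(\eps,Z)$ is bounded and $u[\nu,F]$ solves
\eqref{eq:main}. Conversely, if $u\in L^\infty_{1/20}$ solves \eqref{eq:main}, then $u-Z_1$ is
bounded and has forcing in $L^2(\Lambda)$, so it is a solution of \eqref{eq:rem} in $\cV$.
Hence $u[\nu,\sigma_\nu-\sC]$ is the unique solution of \eqref{eq:main}.

\begin{prop}\label{prop:cont}
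If $\nu_n\to\nu$ in $\bsquare$ and $F_n\rightharpoonup F$ in $L^\infty_{1/10}$, then
$u[\nu_n,F_n]\to u[\nu,F]$ in probability in $C_TH^{-4}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:Y}, $Y_{\eps_n}\to Y_\eps$ in $C_TH^{-4}$, and $t^{1/20}Y_{\eps_n}$
converges pointwise and boundedly. As $F$ enters \eqref{eq:Z} linearly, all deterministic
coefficients converge weakly-$*$ in $L^\infty_{3/20}$. Let $U_n=(Z^n,X_{\nu_n})$ and
$U=(Z,X_\nu)$, with the norm of $\cZ\times C^{1/4}([0,T],H^{-3})$. By Lemma~\ref{lem:X} and
Proposition~\ref{prop:wick}, $\sup_n\E\|U_n\|<\infty$, and
$\scal{U_n,\varphi}\to\scal{U,\varphi}$ in probability for each test function $\varphi$. It
suffices to prove the claim along a subsequence of any given subsequence. We may therefore
assume that this convergence is almost sure for all $\varphi$ in a countable dense set.

For $K>0$, let $\tilde U_n=(\tilde Z^n,\tilde X_n)$ equal $U_n$ if $\|U_n\|\le K$ and $U$
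otherwise. Almost surely, $\tilde U_n$ is bounded and converges to $U$ in the sense of
distributions. Then $\cW(\eps_n,\tilde Z^n)\to\cW(\eps,Z)$ in $C_TH^{-1}$ by
Proposition~\ref{prop:rem}, and $\tilde X_n\to X_\nu$ in $C_TH^{-4}$ by the Arzel\`a--Ascoli
theorem. Since $\mathbb P(\tilde U_n\ne U_n)\le C/K$ uniformly in $n$, the claim follows by
letting $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $u_\nu=u[\nu,F_\nu]$ for $\nu\in\bsquare$. For $\delta>0$ this is the unique solution of
\eqref{eq:main} with $\sC=\sC_\nu$. The map $\nu\mapsto u_\nu$ is continuous by
Lemma~\ref{lem:F} and Proposition~\ref{prop:cont}. The extension is unique because $\square$
is dense in $\bsquare$.

Item~\ref{it:1} follows from \eqref{eq:alphas}, Lemma~\ref{lem:F} and
$\sC_{0,\delta}=\bar\alpha_{0,\delta}D_0$.

For Item~\ref{it:2}, the limits exist by \eqref{eq:alphas} and Lemma~\ref{lem:F}. In
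\eqref{eq:adelta}, the square $(0,1)^2$ contributes $\int_0^1k_\delta$, and the contribution
of its complement tends to $b_\kappa$. By \eqref{eq:k},
$a_\delta=\frac1{4\pi}|\log\delta|+b_\phi+b_\kappa+o(1)$, that is,
$a_\delta-\hat\alpha_\eps=\alpha_{\eps,\delta}+o(1)$ as $\delta\to0$. The counterterm
\[
\tilde\sC_\delta=(a_\delta-\hat\alpha_\eps)D_\eps+\bar\alpha_{\eps,0}D_0+c_{\eps,0}\;,
\]
which defines the canonical solution, thus satisfies
$\tilde\sC_\delta-\sC_{\eps,\delta}\to0$ uniformly. Hence
$\sigma_{\eps,\delta}-\tilde\sC_\delta\rightharpoonup F_{\eps,0}$. By
Proposition~\ref{prop:cont}, the canonical solution exists and equals $u_{\eps,0}$.

For Item~\ref{it:3}, note that $h^{\eps,0}_z(y,s)=\mathbf 1_{(0,t)}(s)\,p_\eps(z;y,s)$ does
not involve $\phi$. So $u_{\eps,0}$ depends on $(\phi,b)$ only through $F_{\eps,0}$, and the
last statement of Lemma~\ref{lem:F} concludes the proof.
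\end{proof}

\appendix
\section{The counterterm at the origin}\label{app}

We show that the two exceptions in Remark~\ref{rem:compare} cannot both be removed. The
constant $b_\phi$ does depend on $\phi$: it is negative for $\phi\ge0$, and it tends to zero
as such a $\phi$ concentrates at the origin.

\begin{prop}\label{prop:sharp}
Suppose that $D$ is not constant, and let $\phi_1,\phi_2$ be mollifiers with
$b_{\phi_1}\ne b_{\phi_2}$. For $i=1,2$, use $\phi_i$ and arbitrary constants
$\alpha^i_{\eps,\delta},\bar\alpha^i_{\eps,\delta},c^i_{\eps,\delta}$ in
\eqref{eq:counterterm}. Assume that
\begin{itemize}
\item $e_i=\alpha^i_{\eps,\delta}-\frac1{4\pi}\log^+(\eps/\delta)$ extends continuously to
$[0,1]^2$;
\item $\alpha^i_{\eps,\delta}\to0$ as $\eps\to0$, for each $\delta>0$;
\item $\bar\alpha^i_{\eps,\delta}$ and $c^i_{\eps,\delta}$ converge as $\delta\to0$, for each
$\eps>0$.
\end{itemize}
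Then, for all small $\eps>0$, the limits $u^1_{\eps,0}$ and $u^2_{\eps,0}$ are not almost
surely equal.
\end{prop}

\begin{proof}
We have $e_i(0,\delta)=0$ for $\delta>0$, and hence $e_i(\eps,0)\to0$ as $\eps\to0$. For fixed
$\eps$, the $i$th counterterm differs from that of Theorem~\ref{thm:main} with
$b=e_i(\eps,0)$ by a function which converges uniformly to a constant as $\delta\to0$. By
Proposition~\ref{prop:cont} and Lemma~\ref{lem:F}, $u^i_{\eps,0}=u[(\eps,0),F^i]$, where
\[
m:=F^1-F^2=\big(b_{\phi_1}-b_{\phi_2}-e_1(\eps,0)+e_2(\eps,0)\big)D_\eps+\text{const}\;.
\]
For small $\eps$ the continuous function $m$ is not identically zero.

Suppose that the two solutions agree almost surely. Then they have the same remainder $w$,
and subtracting the two equations \eqref{eq:rem} gives $mX=-m(w+Y)$. So the Gaussian field
$mX$ lies in $L^2(\Lambda)$ almost surely, and Fernique's theorem gives
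$\E\|mX\|_{L^2(\Lambda)}^2<\infty$. By \eqref{eq:wick} and Parseval's identity, this
expectation equals $\int_\Lambda m(z)^2\|h_z^{\eps,0}\|_{L^2}^2\,dz$. But
$\|h^{\eps,0}_z\|_{L^2}^2=\int_0^tq_{\eps,0}(z,r)\,dr=\infty$ for every $z$, by \eqref{eq:q}.
This is a contradiction.
\end{proof}

\end{document}
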